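\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{theo*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\rM}{\widetilde{\mathrm{M}}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sym}{\mathrm{Sym}}
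\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\bX}{\overline{X}}

\title{Motivic homological stability for configuration spaces of smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the motives of the unordered configuration spaces of an open smooth variety in characteristic zero stabilize with respect to the slice filtration. At each prime, and rationally, this happens exactly when the zero-cycles on the symmetric powers stabilize. We prove that integral motivic cohomology stabilizes, in a linear range, for all open curves and all open retract rational varieties. The same holds for rationally connected varieties after inverting an integer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be the interior of a connected manifold with nonempty boundary and let $C_n(M)$ be the space of its subsets with $n$ elements. Bringing in a new point from the boundary defines maps
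\[C_0(M)\to C_1(M)\to\ldots\to C_n(M)\to\ldots\]
Arnol'd \cite{arnold} showed that the homology of this sequence stabilizes when $M$ is the plane. The general case reads as follows.

\begin{theo*}[McDuff \cite{mcduff}, Segal \cite{segal}]
The map $\H_i(C_n(M),\Z)\to\H_i(C_{n+1}(M),\Z)$ is an isomorphism for $n\geq 2i$.
\end{theo*}

If $X$ is a smooth variety, then so is $C_n(X)$, and one can ask whether its Chow groups, its motivic cohomology or its motive stabilize. Horel \cite{horel} proved this for the affine line. Horel and Palmer \cite{HP} proved stability of motivic cohomology for affine spaces, and of \'etale motivic cohomology for open varieties over a number field whose \'etale motive is mixed Tate. These results are deduced from the topological theorem, using that the Betti realization detects connectivity of mixed Tate motives. This method does not reach a curve of positive genus.

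In this paper we treat arbitrary smooth varieties. We fix a field $k$ of characteristic zero, a smooth projective geometrically connected variety $\bX$ of positive dimension, and a dense open subset $X\subset\bX$ \emph{whose complement contains a rational point $p$}. Over an algebraically closed field, $X$ can be any connected smooth quasi-projective variety which is not projective. Projective varieties have to be excluded, since $\on{Pic}(C_n(\P^1))=\Z/(2n-2)$ for $n\geq2$. A tangential base point at $p$ gives stabilization maps
\[\sigma:\M(C_n(X))\to\M(C_{n+1}(X)),\]
which already exist in the stable motivic homotopy category. We write $\Lambda$ for a subring of $\Q$.

\begin{theo*}[\ref{theo: curve}]
Let $R\to\bX$ be a map from a smooth projective geometrically connected curve of genus $g$ with a rational point. Assume that $\CH_0(R_F)\otimes\Lambda\to\CH_0(\bX_F)\otimes\Lambda$ is onto for $F=k(X)$. Then
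\[\sigma^*:\H^i(C_{n+1}(X),\Lambda(q))\to\H^i(C_n(X),\Lambda(q))\]
is an isomorphism for all $i$ as soon as $n\geq 2q+g$.
\end{theo*}

The hypothesis holds with $\Lambda=\Z$ for every curve. It holds with $\Lambda=\Z$ and $g=0$ for every retract rational variety \cite{CTP}. It holds with $g=0$ and $\Lambda=\Z[1/N]$, for some $N$, for every rationally connected variety \cite{BS}, and so for every Fano variety. For \'etale motivic cohomology it is not necessary to invert $N$ (Corollary \ref{coro: etale}).

The proof shows more, namely that every slice of the motive $\M(C_n(X))$ is eventually constant. We call this property \emph{slice stability}. Our second theorem says exactly when it holds. Let $Y_n$ be a smooth projective variety containing $C_n(X)$ as a dense open subset, for instance a resolution of $\Sym^n\bX$.

\begin{theo*}[\ref{theo: criterion}]
Let $\Lambda$ be $\Q$ or $\Z_{(\ell)}$. The motives $\M(C_n(X))$ with coefficients in $\Lambda$ are slice stable if and only if, for $n$ large, $\sigma$ induces a bijection
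\[\CH_0(Y_{n,F})\otimes\Lambda\to\CH_0(Y_{n+1,F})\otimes\Lambda\]
for all finitely generated fields $F/k$. In that case the stable range is linear.
\end{theo*}

We also show that, for any $\Lambda$, slice stability is a stable birational invariant of $X$ (Corollary \ref{coro: birational}). With rational coefficients, it holds for open subsets of the Fermat quintic threefold and it fails for open subsets of a K3 surface (Corollary \ref{coro: examples}).

Both theorems come from a third one, which needs no hypothesis on $X$ and holds integrally in the stable motivic homotopy category. Let $\rM(\bX)$ be the reduced motive of $\bX$, let $\G$ be that of the multiplicative group, and let $D_j$ be the $j$-th motivic extended power.

\begin{theo*}[\ref{theo: structure}]
The cone $K_n$ of $\M(C_{n-1}(X))\to\M(C_n(X))$ is built by colimits and extensions from the objects
\[\G^{\otimes a}\otimes\M(W)\otimes D_j(\rM(\bX))\]
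with $W$ smooth, $a\geq0$ and $2a+j\geq n$. Conversely, $D_n(\rM(\bX))$ is built in the same way from the cones $K_j$.
\end{theo*}

The failure of slice stability does not imply that some motivic cohomology group is unstable. We do not prove that these groups stabilize for every $X$. What we show is that, with rational coefficients and parameters, this is equivalent to the same statement for the symmetric powers of $\bX$ (Corollary \ref{coro: parameters}). That statement contains the stabilization conjecture of Kimura and Vistoli \cite{KV}, which to our knowledge is open. Note also that our ranges bound the weight $q$ and allow every degree, whereas the range of \cite{horel} bounds the degree and allows every weight.

The proof has the following steps.
\begin{itemize}
\item[-] We construct $\sigma$ so that it is compatible with Gysin filtrations (Section \ref{section: stabilization}).
\item[-] We allow the points to collide, which embeds $C_n(X)$ in the stack $[X^n/\Sigma_n]$. Each unit of codimension involves at most two points, so the two stability problems are equivalent (\ref{prop: collisions}). On the stack we can replace $X$ by $\bX$ (\ref{prop: compactification}).
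\item[-] For a curve the same argument applies to $\Sym^n(X)$. Comparing the two for $X=\A^1$ gives a motivic form of Nakaoka's theorem on symmetric groups (\ref{coro: nakaoka}). The third theorem follows.
\item[-] We estimate the effectivity of extended powers by means of the Abel--Jacobi map, a decomposition of the diagonal and a transfer argument (Section \ref{section: proofs}).
\end{itemize}

Several of these ideas have a history. The induction over the strata of the discriminant is due to Arnol'd \cite{arnold} and Segal \cite{segal}. Vakil and Wood \cite{VW} reduced the stabilization of configuration spaces to that of symmetric powers in the Grothendieck ring of varieties, and Ho \cite{ho} studied such comparisons in cohomology with coefficients of characteristic zero. Litt \cite{litt} used Mumford's theorem on zero-cycles as an obstruction to the stabilization of symmetric powers. Motivic stabilization maps were constructed in \cite{HP}. Our variant uses tangential base points in the spirit of Deligne \cite{deligne} and Levine \cite{levine}.

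\section{Effectivity and homological stability}

We denote by $\T$ either the stable motivic homotopy category $\SH(k)$ or the category of motives $\DM(k,\Lambda)$. The latter is the category of modules over the motivic Eilenberg--MacLane spectrum \cite{RO}. Both are viewed as stable symmetric monoidal $\infty$-categories, with unit $\one$. Smooth schemes are assumed to be quasi-projective over $k$, and $\M(W)$ is the object of $\T$ attached to a smooth scheme $W$. We write $\G^a$ for the $a$-th tensor power of $\G$. The Thom space of a trivial bundle of rank $r$ on $W$ is $\G^r[r]\otimes\M(W)$. For $E$ in $\DM(k,\Lambda)$ we put
\[\H^i(E,\Lambda(q))=\on{Hom}(E,\G^q[i-q]).\]

Let $r$ be a real number. An object is \textbf{$r$-effective} if it lies in the localizing subcategory generated by the objects $\G^a\otimes\M(W)$ with $a\geq r$. It is \textbf{effective} if it is $0$-effective. The tensor product of an $r$-effective and an $s$-effective object is $(r+s)$-effective. Since motivic cohomology vanishes in negative weights, we have
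\begin{equation}\label{eq: vanishing}
\H^*(E,\Lambda(q))=0\quad\text{if $E$ is $r$-effective and $q<r$.}
\end{equation}

\begin{defi}
Let $M_0\to M_1\to\ldots$ be a sequence of effective objects. Put $M_{-1}=0$ and let $K_n$ be the cone of $M_{n-1}\to M_n$. The sequence is \textbf{slice stable} if, for every $r$, the object $K_n$ is $r$-effective for all large $n$.
\end{defi}

This says precisely that each slice of $M_n$ is eventually constant. The next definition lets us compare two sequences that are not related by a map.

\begin{defi}
Let $K=(K_m)_{m\geq0}$ be a sequence of objects of $\T$. We denote by $\langle K\rangle_n$ the smallest full subcategory which is closed under colimits and extensions and contains the objects
\[\G^a\otimes\M(W)\otimes K_m\]
for $W$ smooth, $a\geq0$ and $2a+m\geq n$. We write $K\preceq K'$ if $K_n\in\langle K'\rangle_n$ for all $n$. We write $K\sim K'$ if $K\preceq K'$ and $K'\preceq K$.
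\end{defi}

The categories $\langle K\rangle_n$ decrease with $n$. They are closed under suspension, retracts and tensor product with $\M(W)$, and $\G\otimes\langle K\rangle_n\subset\langle K\rangle_{n+2}$. It follows that $\preceq$ is transitive. They need not be closed under desuspension, but we do have
\begin{equation}\label{eq: thom}
\G^r[r-1]\otimes\langle K\rangle_n\subset\langle K\rangle_{n+2r}\quad\text{for }r\geq1.
\end{equation}
Checking on generators gives the following lemma.

\begin{lemm}\label{lemm: transfer}
Assume that $K\preceq K'$ and that $K'_m$ is $\varphi(m)$-effective for all $m$. Then $K_n$ is $\psi(n)$-effective, where
\[\psi(n)=\inf\{a+\varphi(m):a,m\geq0,\ 2a+m\geq n\}.\]
In particular, if $\varphi$ is nonnegative and tends to infinity, so does $\psi$.
\end{lemm}

\section{Stacks and extended powers}

By a \textbf{stack} we mean a quotient $[Y/G]$ of a smooth scheme by a finite group. Such a stack $A$ is a presheaf of groupoids on smooth schemes, so it has a motive
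\[\M(A)=\on*{colim}_{W\to A}\M(W).\]
Zariski descent, homotopy invariance for vector bundles and homotopy purity \cite{MV} hold for stacks. Indeed, colimits of presheaves are universal, so it suffices to check these statements after base change along each map $W\to BG$ from a smooth scheme. They then become statements about smooth schemes.

For a smooth scheme $Y$ we put $D_n(Y)=[Y^n/\Sigma_n]$. A $W$-point of this stack is a finite \'etale cover $S\to W$ of degree $n$ together with a map $S\to Y$. In particular $D_n(\on{Spec}k)=B\Sigma_n$, and $C_n(Y)$ is an open substack of $D_n(Y)$. Disjoint union gives finite \'etale addition maps $D_i(Y)\times D_j(Y)\to D_{i+j}(Y)$.

We need to extend $D_n$ to all objects of $\T$. Let $\pi:S\to W$ be finite \'etale of degree $n$. Bachmann and Hoyois construct a symmetric monoidal functor $\pi_\otimes:\T(S)\to\T(W)$ with the following properties \cite[Sections 4, 5, 13 and 14]{BH}.
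\begin{itemize}
\item[(N1)] It preserves sifted colimits and is compatible with base change and composition. For a split cover it is the tensor product of the $n$ components.
\item[(N2)] Let $h:Y\to S$ be smooth and quasi-projective, with Weil restriction $h':Y'\to W$. Then $\pi_\otimes h_\#\simeq h'_\#\pi'_\otimes e^*$, where $e:Y'\times_WS\to Y$ is the evaluation and $\pi':Y'\times_WS\to Y'$ is the projection.
\item[(N3)] For $r\geq0$ an integer, it sends $r$-effective objects to $nr$-effective objects.
\end{itemize}
For motives with integer coefficients, these functors come from the normed structure of the Eilenberg--MacLane spectrum. The endomorphisms of the unit motive are the locally constant functions, so $\pi_\otimes$ sends multiplication by $N$ to multiplication by $N^n$. It therefore passes to coefficients in $\Lambda$.

Following \cite{BEH}, for $E\in\T$ and a subgroup $H\subset\Sigma_n$ we put
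\[D_H(E)=\on*{colim}_{W\to BH}f_\#\pi_\otimes(E_S).\]
Here $\pi:S\to W$ is the associated cover of degree $n$ and $f$ is the structure map of $W$. We write $D_n$ for $D_{\Sigma_n}$.

\begin{prop}\label{prop: powers}
The extended powers have the following properties.
\begin{enumerate}
\item We have $D_n(\M(Y))\simeq\M(D_n(Y))$. There are associative products $D_i(E)\otimes D_j(E)\to D_{i+j}(E)$, which for $E=\M(Y)$ are induced by the addition maps.
\item The products induce an equivalence $D_n(E\oplus E')\simeq\bigoplus_jD_j(E)\otimes D_{n-j}(E')$.
\item If $E$ is effective, so is $D_n(E)$. If $E$ is $1$-effective, then $D_n(E)$ is $n$-effective.
\item Let $\T=\DM(k,\Lambda)$ and $n=bm+s$. If the index of $(\Sigma_m\wr\Sigma_b)\times\Sigma_s$ in $\Sigma_n$ is invertible in $\Lambda$, then $D_n(E)$ is a retract of $D_b(D_m(E))\otimes D_s(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (N2), $\pi_\otimes\M(Y_S)$ is the motive of $W\times_{B\Sigma_n}D_n(Y)$. Taking the colimit over $W$ gives the first formula. By (N1) we have $D_{H\times H'}(E)\simeq D_H(E)\otimes D_{H'}(E)$, and the products are induced by the inclusions $\Sigma_i\times\Sigma_j\subset\Sigma_{i+j}$.

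For (2), apply (N2) to $S\sqcup S\to S$. Its Weil restriction is the scheme of decompositions $S=S_1\sqcup S_2$, and the colimit of these schemes over $W\to B\Sigma_n$ is $\bigsqcup_jB\Sigma_j\times B\Sigma_{n-j}$. Point (3) follows from (N3).

For (4), let $H$ be the given subgroup. For $W\to B\Sigma_n$, the map $u:W\times_{B\Sigma_n}BH\to W$ is finite \'etale of degree $[\Sigma_n:H]$. On motives, the composite $\id\to u_*u^*\simeq u_\#u^*\to\id$ is multiplication by this degree, and it is natural in $W$. Passing to the colimit, we see that $D_n(E)$ is a retract of $D_H(E)$.

It remains to identify $D_{\Sigma_m\wr\Sigma_b}$ with $D_b\circ D_m$. Let $U_N$ be the locus on which $\Sigma_m$ acts freely in the sum of $N$ copies of the permutation representation. The ind-scheme $(U_N)_N$ is motivically contractible after twisting by any torsor \cite[Section 4.2]{MV}. Hence $D_m(E)$ is the filtered colimit of the terms attached to the maps $U_N/\Sigma_m\to B\Sigma_m$. By (N1) and (N2), $D_b(D_m(E))$ is then the filtered colimit of the terms attached to the maps
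\[[U_N^b/(\Sigma_m\wr\Sigma_b)]\to B(\Sigma_m\wr\Sigma_b).\]
The twisted forms of $(U_N^b)_N$ are contractible as well, so this colimit is $D_{\Sigma_m\wr\Sigma_b}(E)$.
\end{proof}

When $\Lambda=\Q$, \'etale descent identifies $D_n(E)$ with the usual symmetric power $\Sym^n(E)$.

\section{Configuration spaces and the stabilization map}\label{section: stabilization}

We choose a smooth locally closed curve $\Gamma\subset\bX$ through $p$ such that $\Gamma^\circ=\Gamma-p$ lies in $X$. To find one, take \'etale coordinates at $p$ and shrink the preimage of a general line. Consider the pullback in $\T$
\[L=\M(p)\times_{\M(\Gamma)}\M(\Gamma^\circ).\]
The projection $L\to\M(p)=\one$ is the fiber of the map $\one\to\M(\Gamma)/\M(\Gamma^\circ)$. Purity identifies this map with the zero section of the Thom space of a line, which is null. We can thus fix a section $v:\one\to L$. By construction, the composite $\one\to L\to\M(\Gamma^\circ)\to\M(\Gamma)$ is homotopic to $p$.

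\begin{defi}
A \textbf{germ} $A\rightsquigarrow B$ between two stacks consists of an open substack $P\subset A\times\Gamma$ containing $A\times p$ and a map $\alpha:P^\circ\to B$, where $P^\circ=P-(A\times p)$.
\end{defi}

The open substacks $P$ and $A\times\Gamma^\circ$ cover $A\times\Gamma$ and their intersection is $P^\circ$. Since $\T$ is stable, this gives
\[\M(P^\circ)\simeq\M(P)\times_{\M(A\times\Gamma)}\M(A\times\Gamma^\circ).\]
The inclusion $A\times p\subset P$ therefore induces a map $\M(A)\otimes L\to\M(P^\circ)$. Composing with $v$, we get a map $v_P:\M(A)\to\M(P^\circ)$, which is a natural transformation of functors of the pair $(A,P)$. The map \textbf{induced by the germ} is
\[\M(\alpha)\circ v_P:\M(A)\to\M(B).\]
By naturality, it does not change if we shrink $P$. If $\alpha$ extends to $A\times\Gamma^\circ$, it is the composite of this extension with the map $\one\to\M(\Gamma^\circ)$ given by $v$.

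\begin{defi}
The \textbf{stabilization map} $\sigma:\M(C_{n-1}(X))\to\M(C_n(X))$ is induced by the germ with $P=\{(z,t):t\notin z\}$ and $\alpha(z,t)=z\cup\{t\}$. We denote its cone by $K^C_n(X)$.
\end{defi}

Note that $P$ contains $C_{n-1}(X)\times p$ because $p$ is not in $X$. Our results hold for any choice of $\Gamma$ and $v$.

\begin{lemm}\label{lemm: strata}
Let $(P,\alpha):A\rightsquigarrow B$ be a germ and let $\rho:P^\circ\to A$ be the projection. Let $A^0\subset A^1\subset\ldots\subset A$ and $B^0\subset B^1\subset\ldots\subset B$ be finite exhaustive filtrations by open substacks, with smooth strata $A_c=A^c-A^{c-1}$ and $B_c=B^c-B^{c-1}$. Assume that $\alpha^{-1}(B^c)=\rho^{-1}(A^c)$ and that $\alpha$ is transverse to $B_c$, for all $c$.

Then the germ restricts to germs $A_c\rightsquigarrow B_c$, covered by isomorphisms $\rho^*N_{A_c}\cong\alpha^*N_{B_c}$ of normal bundles. The cone of $\M(A)\to\M(B)$ has a finite filtration whose subquotients are the cones of the induced maps of Thom spaces $\on{Th}(N_{A_c})\to\on{Th}(N_{B_c})$.
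\end{lemm}

\begin{proof}
The first claim follows from transversality and the smoothness of $\rho$. Filter $P^\circ$ by the open substacks $P^c=\rho^{-1}(A^c)$. By naturality of $v_P$, the induced map is filtered, and on subquotients it is the composite
\[\M(A^c)/\M(A^{c-1})\xrightarrow{v_P}\M(P^c)/\M(P^{c-1})\xrightarrow{\alpha}\M(B^c)/\M(B^{c-1}).\]
We must check that both maps are compatible with purity. For the second one, this is the naturality of purity for transverse maps.

For the first one, recall that the purity equivalence is induced by the zig-zag $A^c\to\on{Def}\leftarrow N_{A_c}$, where $\on{Def}$ is the deformation to the normal bundle of $A_c$. This is a zig-zag of stacks over $A^c$. Since $\rho$ is smooth, its pullback along $\rho$ is the corresponding zig-zag for $\rho^{-1}(A_c)\subset P^c$. We conclude by applying the naturality of $v_P$ to this zig-zag and to the complements of the closed substacks, with $P$ pulled back from $A^c$.
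\end{proof}

\section{Comparison with symmetric powers}

In this section the letter $A$ stands for $C$, for $D$ or, when $\dim X=1$, for $\Sym$. In each case $A_n(X)$ is a stack in our sense, and a geometric point of it determines an effective zero-cycle of degree $n$ on $X$. The addition $A_i(X)\times A_j(X)\dashrightarrow A_{i+j}(X)$ is defined and \'etale where the two supports are disjoint. Adding a point of $\Gamma^\circ$ gives a germ $A_{n-1}(X)\rightsquigarrow A_n(X)$. We denote by $K^A_n(X)$ the cone of the induced map.

\begin{prop}\label{prop: collisions}
We have $K^A(X)\sim K^C(X)$.
\end{prop}

\begin{proof}
The induction requires configurations that avoid a varying finite set. Let $W$ be a stack and let $S\subset X\times W$ be a closed substack which is finite \'etale over $W$. Put
\[C_m(W,S)=\{(w,z)\in W\times C_m(X):z\cap S_w=\varnothing\}.\]
Adding a point $t\notin z\cup S_w$ of $\Gamma^\circ$ is a germ $C_{m-1}(W,S)\rightsquigarrow C_m(W,S)$. Let $K_m(W,S)$ be the cone of the induced map. If $V$ is a vector bundle on $W$, let $K_m(W,S,V)$ be the cone of the induced map between the Thom spaces of the pullbacks of $V$.

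These constructions are natural in $W$. By Zariski descent, $K_m(W,S,V)$ is the colimit of its analogues for the smooth schemes $W'\to W$ on which $V$ can be trivialized. Hence:
\begin{itemize}
\item[$(*)$] if $V$ has rank $r$, then $K_m(W,S,V)$ is a colimit of objects of the form $\G^r[r]\otimes K_m(W',S')$ with $W'$ a smooth scheme.
\end{itemize}

Now let $W$ be a scheme. We stratify $W\times A_n(X)$. Consider a geometric point $(w,z)$ and let $\mu_x$ be the multiplicity of $x$ in the zero-cycle $z$. Say that a point $x$ of the support is \emph{free} if $\mu_x=1$ and $x\notin S_w$. Let $m$ be the number of free points and put
\[c=\sum_{x\notin S_w}(\mu_x-1)+\sum_{x\in S_w}\mu_x,\]
where the sums run over the support of $z$. Each point that is not free contributes at least $\mu_x/2$ to $c$. Therefore
\begin{equation}\label{eq: count}
m+2c\geq n,\qquad\text{and } m<n\text{ if }c>0.
\end{equation}

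The function $c$ increases strictly when two points of the support collide, or when one of them moves into $S_w$. So it is upper semicontinuous, and $m$ is locally constant on its level sets. The level sets are smooth of codimension $c\dim X$. For $A=C$ or $D$ this is clear: \'etale locally, they are unions of strata of the arrangement in $W\times X^n$ formed by the diagonals and by the branches of $S$. For $A=\Sym$, it follows from the \'etaleness of addition and from the fact that $x\mapsto\mu x$ is an immersion of a curve in its $\mu$-th symmetric power in characteristic zero.

The open stratum $c=0$ is $C_n(W,S)$. To describe the others, fix $c>0$ and $m$. Let $W'\subset W\times A_{n-m}(X)$ be the locus with invariant $c$ and no free point, and let $V$ be its normal bundle. Let $S'\subset X\times W'$ be the reduced union of $S$ and of the support of the universal cycle. It is finite \'etale over $W'$. The addition map is \'etale along $C_m(W',S')$. As the decomposition of a cycle into its free and non-free parts is unique, it maps $C_m(W',S')$ isomorphically onto the stratum with invariants $(c,m)$. The normal bundle of that stratum is thus the pullback of $V$.

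Consider the germ $W\times A_{n-1}(X)\rightsquigarrow W\times A_n(X)$ which adds a point $t$ lying neither in $S_w$ nor in the support of $z$. Its cone is $\M(W)\otimes K^A_n(X)$. The new point is free, so the germ preserves $c$ and raises $m$ by one. It factors through the addition map $W\times A_{n-1}(X)\times X\dashrightarrow W\times A_n(X)$, which is \'etale at the points in question and pulls back each stratum to the product of a stratum with $X$. Hence the germ is transverse to the strata. By associativity of addition, it restricts to the germs $C_{m-1}(W',S')\rightsquigarrow C_m(W',S')$ and induces the identity of $V$ on normal bundles. Lemma \ref{lemm: strata} now gives a cofiber sequence
\begin{equation}\label{eq: main triangle}
K_n(W,S)\to\M(W)\otimes K_n^A(X)\to Q.
\end{equation}
By \eqref{eq: count}, $Q$ is an iterated extension of objects $K_m(W',S',V)$ with $m<n$, $\on{rk}V\geq1$ and $m+2\on{rk}V\geq n$.

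We prove by induction on $n$ that $K_n(W,S)\in\langle K^A(X)\rangle_n$ for all smooth schemes $W$ and all $S$. By the induction hypothesis, $(*)$ and \eqref{eq: thom}, the object $Q[-1]$ lies in $\langle K^A(X)\rangle_n$. By \eqref{eq: main triangle}, $K_n(W,S)$ is an extension of $\M(W)\otimes K^A_n(X)$ by $Q[-1]$, which proves the claim. Taking $W=\on{Spec}k$ and $S=\varnothing$, we get $K^C(X)\preceq K^A(X)$.

For the converse, the claim with $A=C$ says that $K_m(W',S')\in\langle K^C(X)\rangle_m$ for all smooth schemes $W'$. Consider \eqref{eq: main triangle} for a general $A$, with $W=\on{Spec}k$ and $S=\varnothing$. By $(*)$, both outer terms lie in $\langle K^C(X)\rangle_n$. So does the middle one.
\end{proof}

For $A=D$ or $\Sym$, addition is defined everywhere. So we can define $K^A(X')$ in the same way for any open subset $X'$ with $X\subset X'\subset\bX$. For $X'=\bX$ the stabilization map is homotopic to the addition of the point $p$, since $v$ becomes homotopic to $p$ in $\M(\Gamma)$.

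\begin{prop}\label{prop: compactification}
For $A=D$ or $\Sym$, we have $K^A(X)\sim K^A(\bX)$.
\end{prop}

\begin{proof}
By stratifying $\bX-X$, we are reduced to comparing two open subsets $X'\subset X''$ containing $X$ such that $Z=X''-X'$ is smooth of pure codimension $e\geq1$. Stratify $A_n(X'')$ by the number $i$ of points lying on $Z$, counted with multiplicity. The strata are $A_i(Z)\times A_{n-i}(X')$. Their normal bundles are pulled back from bundles $V_i$ of rank $ei$ on $A_i(Z)$. Adding a point of $\Gamma^\circ\subset X'$ is transverse to the strata and only affects the second factor.

By Lemma \ref{lemm: strata}, $K_n^A(X'')$ has a filtration which starts with $K^A_n(X')$ and whose other subquotients are $\on{Th}(V_i)\otimes K^A_{n-i}(X')$ for $1\leq i\leq n$. The object $\on{Th}(V_i)$ is a colimit of objects $\G^{ei}[ei]\otimes\M(W)$. This gives $K^A(X'')\preceq K^A(X')$ at once. The converse follows by induction on $n$ using \eqref{eq: thom}, as in the previous proof.
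\end{proof}

Let $N_n$ be the cone of $\M(B\Sigma_{n-1})\to\M(B\Sigma_n)$, with $N_0=\one$. The following corollary is a motivic form of the theorem of Nakaoka \cite{nakaoka}.

\begin{coro}\label{coro: nakaoka}
The object $N_n$ is built by colimits and extensions from the objects $\G^a\otimes\M(W)$ with $2a\geq n$.
\end{coro}

\begin{proof}
Take $X=\A^1$ and $p=\infty$. Since $D_n(\A^1)$ is a vector bundle over $B\Sigma_n$, we have $N_n\simeq K^D_n(\A^1)$. Since $\Sym^n(\A^1)\cong\A^n$, the sequence $K^{\Sym}(\A^1)$ is $(\one,0,0,\ldots)$. By Proposition \ref{prop: collisions}, we have $K^D(\A^1)\sim K^C(\A^1)\sim K^{\Sym}(\A^1)$.
\end{proof}

Let $\rM(\bX)$ be the fiber of $\M(\bX)\to\one$. We write $D_\bullet(\rM(\bX))$ for the sequence of its extended powers.

\begin{theo}\label{theo: structure}
In $\SH(k)$ and in $\DM(k,\Lambda)$, we have
\[K^C(X)\sim D_\bullet(\rM(\bX)).\]
If $X$ is a curve, these sequences are also equivalent to $K^{\Sym}(\bX)$.
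\end{theo}

\begin{proof}
By Propositions \ref{prop: collisions} and \ref{prop: compactification}, we have $K^C(X)\sim K^D(\bX)$, and also $K^C(X)\sim K^{\Sym}(\bX)$ for a curve. The point $p$ splits $\M(\bX)$ as $\rM(\bX)\oplus\one$. Proposition \ref{prop: powers} gives
\[\M(D_n(\bX))\simeq\bigoplus_{j=0}^nD_j(\rM(\bX))\otimes\M(B\Sigma_{n-j}).\]
The stabilization map is the product with $p$. By associativity, it respects this decomposition and acts on the second factor of each summand. Hence
\[K^D_n(\bX)\simeq\bigoplus_{j=0}^nD_j(\rM(\bX))\otimes N_{n-j}.\]
Corollary \ref{coro: nakaoka} shows that $K^D(\bX)\preceq D_\bullet(\rM(\bX))$. The converse holds because the summand $j=n$ is $D_n(\rM(\bX))$.
\end{proof}

\section{Proof of the main theorems}\label{section: proofs}

From now on $\T=\DM(k,\Lambda)$. We use the following facts about motives.
\begin{itemize}
\item[-] For $W$ smooth and $Y$ smooth projective of dimension $d$, we have $\on{Hom}(\M(W),\M(Y))=\CH^d(W\times Y)\otimes\Lambda$ \cite{voevodsky}.
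\item[-] Motives with compact support $\M^c$ are effective. They agree with $\M$ on proper schemes, satisfy localization, and $\M^c(Y\times\A^r)\simeq\G^r[r]\otimes\M^c(Y)$ \cite{voevodsky}.
\item[-] The cone of a dense open immersion of smooth schemes is $1$-effective, by purity.
\item[-] In the quotient of effective motives by $1$-effective motives, the maps from $\M(W)$ to $\M(Y)$ are given by $\CH_0(Y_{k(W)})\otimes\Lambda$, for $W$ smooth connected and $Y$ smooth projective \cite{KS}. We call this quotient the category of birational motives.
\end{itemize}

\begin{lemm}\label{lemm: curves}
Let $R$ be a smooth projective geometrically connected curve of genus $g$ with a rational point $o$. Then $D_j(\rM(R))$ is $(j-g)/2$-effective for all $j$.
\end{lemm}

\begin{proof}
The complement of $\Sym^{m-1}(R)+o$ in $\Sym^m(R)$ is $\Sym^m(R-o)$, so that
\[K^{\Sym}_m(R)\simeq\M^c(\Sym^m(R-o)).\]
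Consider the Abel--Jacobi map $\Sym^m(R-o)\to\on{Pic}^m(R)$. Its fiber over $\mathcal{L}$ is the complement of $|\mathcal{L}(-o)|$ in $|\mathcal{L}|$. This fiber is either empty or an affine space of dimension $h^0(\mathcal{L})-1\geq m-g$.

There is a Poincar\'e bundle because $R$ has a rational point. We can therefore stratify $\on{Pic}^m(R)$ so that the spaces of sections of $\mathcal{L}$ and $\mathcal{L}(-o)$ form trivial vector bundles on each stratum, the second being a direct summand of the first. The reduced preimage of a stratum is then empty or its product with an affine space of dimension at least $m-g$. By localization, $K^{\Sym}_m(R)$ is $\max(0,m-g)$-effective, and in particular $(m-g)/2$-effective. We conclude by Theorem \ref{theo: structure}, applied to $R-o$, and Lemma \ref{lemm: transfer}.
\end{proof}

The next lemma rests on the decomposition of the diagonal of Bloch and Srinivas \cite{BS}.

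\begin{lemm}\label{lemm: domination}
Let $Y$ be a smooth projective geometrically connected variety with a rational point. Let $\phi:\M(Y)\to\M(\bX)$ be a map which induces a surjection $\CH_0(Y_F)\otimes\Lambda\to\CH_0(\bX_F)\otimes\Lambda$ for $F=k(X)$. If $D_i(\rM(Y))$ is $\varphi(i)$-effective for all $i$, then $D_j(\rM(\bX))$ is $r$-effective with
\[r=\min_{0\leq i\leq j}(\varphi(i)+j-i).\]
\end{lemm}

\begin{proof}
Lift the class of the generic point of $\bX$ to $\CH_0(Y_F)\otimes\Lambda$ and spread it out to a correspondence $\psi:\M(\bX)\to\M(Y)$. The correspondence $\id-\phi\psi$ vanishes over the generic point, hence on $\M(U)$ for some dense open subset $U\subset\bX$. It therefore factors through the $1$-effective motive $E=\M(\bX)/\M(U)$.

Since $\H^0(\bX,\Lambda(0))=\Lambda$, the composite of $\psi$ with $\M(Y)\to\one$ is a multiple of the structure map of $\bX$. So the restriction of $\psi$ to $\rM(\bX)$ factors through $\rM(Y)$. It follows that $\rM(\bX)$ is a retract of $\rM(Y)\oplus E$. By Proposition \ref{prop: powers}(2), $D_j(\rM(\bX))$ is a retract of
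\[\bigoplus_iD_i(\rM(Y))\otimes D_{j-i}(E),\]
and $D_{j-i}(E)$ is $(j-i)$-effective by Proposition \ref{prop: powers}(3).
\end{proof}

\begin{theo}\label{theo: curve}
Let $R\to\bX$ be a map from a curve as in Lemma \ref{lemm: curves}. Assume that $\CH_0(R_F)\otimes\Lambda\to\CH_0(\bX_F)\otimes\Lambda$ is onto for $F=k(X)$. Then $K^C_n(X)$ is $(n-g)/2$-effective. In particular,
\[\sigma^*:\H^i(C_{n+1}(X),\Lambda(q))\to\H^i(C_n(X),\Lambda(q))\]
is an isomorphism for all $i$ when $n\geq2q+g$.
\end{theo}

\begin{proof}
By Lemmas \ref{lemm: curves} and \ref{lemm: domination}, $D_j(\rM(\bX))$ is $(j-g)/2$-effective. If $2a+j\geq n$, then $a+(j-g)/2\geq(n-g)/2$. The first claim thus follows from Theorem \ref{theo: structure} and Lemma \ref{lemm: transfer}. If $n\geq2q+g$, then $q<(n+1-g)/2$, so $\H^*(K^C_{n+1}(X),\Lambda(q))$ vanishes by \eqref{eq: vanishing}.
\end{proof}

\begin{rem}
When $\Lambda=\Z$, the cone $K=K^C_n(X)$ is $(n-g)/2$-effective in $\SH(k)$ as well. Indeed, the fiber of the unit map $\one\to\H\Z$ is $1$-effective \cite{zeroslice}. If $K$ is $e$-effective for an integer $e$, the fiber of $K\to\H\Z\otimes K$ is therefore $(e+1)$-effective. So $K$ is $(e+1)$-effective provided that $\H\Z\otimes K$ is, and we conclude by induction on $e$.
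\end{rem}

\begin{coro}\label{coro: etale}
Assume that the hypothesis of Theorem \ref{theo: curve} holds with $\Lambda=\Q$. Then the map of \'etale motivic cohomology groups
\[\sigma^*:\H^i_{\et}(C_{n+1}(X),\Z(q))\to\H^i_{\et}(C_n(X),\Z(q))\]
is an isomorphism when $n\geq\max(2i,2q+g)$.
\end{coro}

\begin{proof}
Let $\ell$ be a prime. By descent, $D_j(\rM(\bX))$ can be replaced by the homotopy orbits of $\Sigma_j$ on $\rM(\bX)^{\otimes j}$ when computing \'etale cohomology. The reduced cohomology of $\bX_{\bar k}$ is concentrated in positive degrees. By the K\"unneth formula and the Leray spectral sequence, the object $\G^a\otimes\M(W)\otimes D_j(\rM(\bX))$ has no \'etale cohomology with coefficients in $\Z/\ell(q)$ in degrees less than $a+j$.

Vanishing below a given degree is preserved by colimits and extensions. By Theorem \ref{theo: structure}, $K=K^C_{n+1}(X)$ has no such cohomology in degrees less than $(n+1)/2$. The same then holds with coefficients in $\Q/\Z(q)$, since $K$ is the cone of a map between motives of smooth schemes. With coefficients in $\Q(q)$, \'etale motivic cohomology is motivic cohomology, which vanishes on $K$ by Theorem \ref{theo: curve}. Hence $\H^i_{\et}(K,\Z(q))$ and $\H^{i+1}_{\et}(K,\Z(q))$ are zero.
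\end{proof}

\begin{coro}\label{coro: birational}
For any $\Lambda$, the slice stability of the motives $\M(C_n(X))$ depends only on the stable birational class of $X$.
\end{coro}

\begin{proof}
By Theorem \ref{theo: structure} and Lemma \ref{lemm: transfer}, slice stability holds if and only if the effectivity of $D_j(\rM(\bX))$ tends to infinity. Stably birational smooth projective varieties have isomorphic birational motives. Such an isomorphism and its inverse are represented by correspondences, so Lemma \ref{lemm: domination} applies in both directions.
\end{proof}

We now turn to the general criterion. Recall that $Y_n$ is a smooth projective variety containing $C_n(X)$ as a dense open subset. These two varieties have the same birational motive. The map $\sigma$ thus induces maps
\begin{equation}\label{eq: zero cycles}
\CH_0(Y_{n,F})\otimes\Lambda\to\CH_0(Y_{n+1,F})\otimes\Lambda
\end{equation}
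for all finitely generated fields $F/k$. By the Yoneda lemma, they are all bijective if and only if $\sigma$ is an isomorphism of birational motives, that is, if and only if $K^C_{n+1}(X)$ is $1$-effective.

\begin{theo}\label{theo: criterion}
Let $\Lambda$ be $\Q$ or $\Z_{(\ell)}$. The following conditions are equivalent.
\begin{enumerate}
\item The motives $\M(C_n(X))$ are slice stable.
\item For $n$ large, the maps \eqref{eq: zero cycles} are bijective for all $F$.
\item The motive $D_m(\rM(\bX))$ is $1$-effective for some $m\geq2$, which is required to be a power of $\ell$ if $\Lambda=\Z_{(\ell)}$.
\end{enumerate}
If they hold, then $K^C_n(X)$ is $\lfloor n/m\rfloor$-effective for all $n$.
\end{theo}

\begin{proof}
Condition (2) says that $K^C_n(X)$ is $1$-effective for $n$ large, so it follows from (1).

Assume (2). For $m$ large, all the generators of $\langle K^C(X)\rangle_m$ are $1$-effective: either $a\geq1$, or the cone that occurs has index at least $m$. By Theorem \ref{theo: structure}, $D_m(\rM(\bX))$ lies in this category. This gives (3).

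Assume (3) and write $j=bm+s$ with $0\leq s<m$. If $m$ is a power of $\ell$, Legendre's formula gives
\[v_\ell(j!)=b\,v_\ell(m!)+v_\ell(b!)+v_\ell(s!).\]
So in both cases the index of $(\Sigma_m\wr\Sigma_b)\times\Sigma_s$ in $\Sigma_j$ is invertible in $\Lambda$. By Proposition \ref{prop: powers}(4), $D_j(\rM(\bX))$ is a retract of
\[D_b(D_m(\rM(\bX)))\otimes D_s(\rM(\bX)),\]
which is $b$-effective by Proposition \ref{prop: powers}(3). Since $m\geq2$, we have $a+\lfloor j/m\rfloor\geq\lfloor n/m\rfloor$ whenever $2a+j\geq n$. By Theorem \ref{theo: structure} and Lemma \ref{lemm: transfer}, $K^C_n(X)$ is $\lfloor n/m\rfloor$-effective. This proves (1) and the last claim.
\end{proof}

\begin{coro}\label{coro: examples}
Let $k=\C$ and $\Lambda=\Q$.
\begin{enumerate}
\item If $\bX$ has a nonzero holomorphic form of positive even degree, then the motives $\M(C_n(X))$ are not slice stable.
\item If $\bX$ is a smooth hypersurface of odd dimension whose motive is finite dimensional in the sense of Kimura, then they are slice stable. This applies to Fermat hypersurfaces of odd dimension and any degree.
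\end{enumerate}
\end{coro}

\begin{proof}
Suppose that $\Sym^m\rM(\bX)$ is $1$-effective. Its projector is then zero as a map of birational motives. So it is represented by a cycle supported on $Z\times\bX^m$ for some divisor $Z\subset\bX^m$, and it annihilates holomorphic forms. But it fixes $\omega\boxtimes\cdots\boxtimes\omega$ for any holomorphic form $\omega$ of positive even degree. By Theorem \ref{theo: criterion}, this proves (1).

In case (2), the powers of the hyperplane class split $\rM(\bX)$ as $E\oplus E'$. Here $E$ is a sum of Tate motives $\Q(i)[2i]$ with $i\geq1$, and $E'$ is an effective Chow motive with only odd cohomology. Finite dimensionality implies that $\Sym^m(E')=0$ for $m$ large \cite{kimura}. For such an $m$, the motive $\Sym^m(E\oplus E')$ is $1$-effective, and Theorem \ref{theo: criterion} applies. Fermat hypersurfaces are finite dimensional by \cite{kimura} and their inductive construction from Fermat curves \cite{SK}.
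\end{proof}

Finally, we consider individual cohomology groups when $X$ is arbitrary. Say that a sequence of effective motives with cones $K_n$ is \textbf{cohomologically stable with parameters} if, for all $i$ and $q$, there is an integer $n_0$ such that
\[\H^{i'}(K_n\otimes\M(W),\Lambda(q))=0\]
for all $n\geq n_0$, all $i'\leq i$ and all smooth schemes $W$.

\begin{coro}\label{coro: parameters}
Let $\Lambda=\Q$. The motives $\M(C_n(X))$ are cohomologically stable with parameters if and only if the motives $\M(\Sym^n\bX)$ are, with the maps given by the addition of $p$.
\end{coro}

\begin{proof}
The cones of the second sequence are $\Sym^n\rM(\bX)=D_n(\rM(\bX))$. By Theorem \ref{theo: structure}, it suffices to show that the property passes from $K'$ to $K$ when $K\preceq K'$. For fixed $i$ and $q$, the vanishing condition defines a class of motives which is closed under colimits, extensions and tensor product with $\M(W)$. This class contains $\G^a\otimes K'_m$ for all $m$ when $a>q$, by \eqref{eq: vanishing}. When $a\leq q$, it contains $\G^a\otimes K'_m$ for $m$ large, by the hypothesis for $(i-a,q-a)$. It therefore contains $\langle K'\rangle_n$ for $n$ large.
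\end{proof}

\end{document}
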